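\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\dimH}{dim_H}
\newcommand{\dloc}{d_{\mathrm{loc}}}

\title{Drops of the local dimension arbitrarily close to the classical Lagrange spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moreira asked whether the local Hausdorff dimension of the Lagrange spectrum $L$ is non-decreasing. The set $L$ is the member $\tau=1$ of the family $L_\tau$ of spectra arising from Segre's asymmetric approximation problem. We prove that the answer for $L_\tau$ is negative on an open set of parameters accumulating at $1$. The cause is an isolated horseshoe, which produces an interval where the spectrum has positive but arbitrarily small dimension. We also answer negatively, for uncountably many $\tau<1+10^{-21}$, the analogues of two questions of Erazo, Jeffreys and Moreira comparing the Markov and Lagrange spectra. These questions are not settled here for $\tau=1$. Finally, we show that $L$ itself contains infinitely many rational numbers in every interval $(3,3+\varepsilon)$.
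\end{abstract}

\maketitle

\section{Introduction}

For an irrational number $x$ and a parameter $\tau\ge1$, put
\[
k_\tau(x):=\sup\Big\{k>0:\ -\frac1{kq^2}<x-\frac pq<\frac{\tau}{kq^2}\ \text{ for infinitely many rationals }\frac pq\Big\},
\]
and let $L_\tau$ be the set of finite values of $k_\tau$. Then $L:=L_1$ is the classical \emph{Lagrange spectrum}. The asymmetric problem goes back to Segre \cite{Se}, and Tornheim \cite{To} studied its counterpart for indefinite binary quadratic forms. In the symmetric case, the minima of such forms give the \emph{Markov spectrum} $M\supset L$. Both $L$ and $M$ are closed, are discrete below $3$, and contain a half-line; see \cite{CF}.

Moreira \cite{Mo} proved that
\[
d(t):=\dimH(L\cap(-\infty,t))=\dimH(M\cap(-\infty,t))=\min\{1,2D(t)\},
\]
where $D(t):=\dimH k_1^{-1}(-\infty,t]$, and that $d$ is continuous and is positive for $t>3$. By \cite{MMPV}, it first reaches $1$ at $t_1=3.334384\dots$. The function $d$ does not say how large $L$ is near a given point. That is measured by
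\[
\dloc(t):=\lim_{\varepsilon\to0}\dimH(L\cap(t-\varepsilon,t+\varepsilon)),\qquad t\in L',
\]
where a prime denotes the set of accumulation points. The first question below is from \cite{Mo}, and the other two are from Erazo, Jeffreys and Moreira \cite{EJM}.
\begin{itemize}
\item[\textbf{1)}] Is $\dloc$ non-decreasing?
\item[\textbf{2)}] Does $M'\cap L$ equal $L'$?
\item[\textbf{3)}] Does $M$ meet every maximal gap of $L$ in a closed set?
\end{itemize}

In \cite{EJM}, Question 1 is answered positively on thirteen ``good intervals''. On them, any two continuations of a sequence yield a third one, which leads to a fixed transitive subshift without increasing the Markov value. The question also bears on the expected Cantorval structure of $L'$ above $t_1$, as noted by Erazo, Matheus and Moreira \cite{EMM}.

We show that all three questions have negative answers after a very small change of $\tau$. We do not decide them at $\tau=1$.

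\subsection{The symbolic description}

For $a=(a_j)_{j\in\Z}$ with positive integer entries, write
\[
\lambda_j(a):=[a_j;a_{j+1},\dots]+[0;a_{j-1},a_{j-2},\dots].
\]
Set $\tau_j=\tau$ for odd $j$ and $\tau_j=1$ for even $j$, and define
\[
\ell_\tau(a):=\limsup_{j\to+\infty}\tau_j\lambda_j(a),\qquad m_\tau(a):=\sup_{j\in\Z}\tau_j\lambda_j(a).
\]
We always assume $1\le\tau<1.1$. By Legendre's theorem, fractions that are not convergents contribute at most $2\tau<\sqrt5$ to $k_\tau$, so they can be ignored. Convergents lie alternately on the two sides of $x$. Hence Perron's formula identifies $L_\tau$ with the set of finite values of $\ell_\tau$. We let $M_\tau$ be the set of finite values of $m_\tau$, and omit the subscript when $\tau=1$.

Taking limits of even shifts gives $L_\tau\subset M_\tau$. Shifting a sequence by one place if necessary gives
\begin{equation}\label{eq:tauL}
\tau L\subset L_\tau .
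\end{equation}
An overline denotes periodic repetition, an exponent denotes finite repetition, an asterisk marks position $0$, and $v^T$ is the reversal of $v$.

\subsection{Local dimension}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a non-empty open set of parameters $\tau\in(1,1+\varepsilon)$ for each of which there is an open interval $I\subset(3.12,3.13)$ with
\[
0<\dimH(L_\tau\cap I)\le\dimH(M_\tau\cap I)<\varepsilon
\qquad\text{and}\qquad
\dimH k_\tau^{-1}(I)<\varepsilon .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
For an open set of parameters $\tau$ accumulating at $1$:
\begin{enumerate}
\item the local dimension of $L_\tau$ is not a non-decreasing function on $L_\tau'$;
\item $D_\tau(t):=\dimH k_\tau^{-1}(-\infty,t]$ is constant on an open interval that meets $L_\tau'$;
\item $\dimH k_\tau^{-1}(t)<D_\tau(t)$ throughout that interval.
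\end{enumerate}
\end{corollary}

For $\tau=1$, the behaviour in (ii) and (iii) is excluded on the closure of the interior of $L$ by Moreira and Villamil \cite{MV}, and on good intervals by \cite{EJM}. The corollary shows that a positive answer to Question 1 cannot come from an argument that remains valid for all $\tau$ near $1$.

The proof uses local uniqueness followed by self-replication. This is the method by which Freiman \cite{Fr} and Matheus and Moreira \cite{MM} constructed points of $M\setminus L$. There, a word forces a tail of the sequence to be periodic. Here, a word forces the whole sequence to be a concatenation of two blocks, while enough choice remains to give positive entropy. In the one-sided problem of numbers of bounded type, two-block renormalization occurs in the work of Carminati and Tiozzo \cite{CT}. The difficulty in the two-sided problem is that each choice of block changes the constraints on both its past and its future. We overcome it by combining a palindromic construction with two different scales.

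\subsection{Markov versus Lagrange values}

Questions 2 and 3 are easier to perturb. We deduce the next result from the description of $M\setminus L$ near $3.942$ in \cite{EJM}.

\begin{theorem}\label{thm:ML}
For uncountably many $\tau\in(1,1+10^{-21})$, some isolated point $c$ of $L_\tau$ is a limit from the right of points of $M_\tau$. In particular $M_\tau'\cap L_\tau\ne L_\tau'$, and $M_\tau$ meets the gap of $L_\tau$ with left endpoint $c$ in a set that is not closed.
\end{theorem}

\subsection{Coincidences in the classical spectrum}

In both theorems, the role of $\tau$ is to make the values of two unrelated words agree, or nearly agree. One might expect the classical spectrum to have few arithmetic coincidences where it is very thin. Our last result shows that it has many.

\begin{theorem}\label{thm:rational}
For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $Q$, the set $L\cap(3,3+\varepsilon)$ contains at least $Q^\delta$ rational numbers of denominator at most $Q$. Moreover, uncountably many sequences satisfy $m(a)=\lambda_0(a)=10/3$, although $10/3<t_1$.
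\end{theorem}

\subsection{Open questions}

Besides Questions 1--3 themselves, the construction suggests the following.

\begin{question}
Is the local dimension of $L_\tau$ non-decreasing for a set of parameters having density one at $\tau=1$? Can it drop infinitely many times for a single $\tau$?
\end{question}

\section{Construction of an isolated horseshoe}

\subsection{Preliminaries}

For a word $v=v_1\dots v_k$, let $q=q(v)$ be the denominator of $[0;v]$, and put $F_v(\xi):=[0;v_1,\dots,v_k+\xi]$. With $q'=q(v_1\dots v_{k-1})\le q$, we have
\begin{equation}\label{eq:dist}
F_v(\xi)-F_v(\xi')=\frac{(-1)^k(\xi-\xi')}{(q+q'\xi)(q+q'\xi')}.
\end{equation}
We also use $q(v^T)=q(v)$, $q(uv)\ge q(u)q(v)$ and $q(v)^2\ge2^{k-1}$.

For one-sided infinite words, write $u\prec u'$ if $[0;u]<[0;u']$. The words with a given prefix form an interval for this order. Formula \eqref{eq:dist} gives the following rule.

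\medskip
\noindent\textbf{Monotonicity.} \emph{Consider a tail of a sequence that starts at an even position on either side of $j$, read away from $j$. As a function of this tail, $\lambda_j$ is strictly increasing if $j$ is odd and strictly decreasing if $j$ is even.}
\medskip

Let $X$ be the compact set of sequences in $\{1,2\}^\Z$ that avoid $121$. If $m(a)<3.15$, then $a\in X$. Indeed, all digits are at most $3$, a digit $3$ would give a value above $3.5$, and $121$ would give a value at least $2+2[0;1,\overline{1,2}]>3.15$.

Choosing digits greedily gives the following extremes of $[0;u]$ over tails $u$ of sequences in $X$.
\[
\begin{array}{ll}
\text{largest of all:}&\alpha:=[0;\overline{1,2,2,2}]=0.70777\dots\\
\text{largest beginning with $2$:}&\beta:=[0;2,2,\overline{1,2,2,2}]=0.42206\dots\\
\text{smallest beginning with $12$:}&\xi_0:=[0;1,2,2,\overline{1,2,2,2}]=0.70320\dots\\
\text{largest not beginning with $12$:}&\xi_1:=[0;1,1,\overline{1,2,2,2}]=0.63069\dots
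\end{array}
\]
Likewise, $\overline{2221}$ is the smallest tail that can follow a digit $1$.

In $X$, a digit $1$ has value less than $3$, and so does a digit $2$ lying between two digits $2$. Every $2$ has a neighbour equal to $2$. Hence
\[
\lambda_j(a)\le\theta:=2+\alpha+\beta=3.12984\dots\qquad(a\in X),
\]
and equality forces $a$ to be a shift of the periodic sequence $\overline{1222}$.

\subsection{Local uniqueness}

For $n\ge1$ consider the palindrome
\[
H_n:=221\,(2221)^{2n}\,22 .
\]
Its central digit is $1$, and we call the two neighbouring positions its \emph{peaks}. An occurrence of a word is \emph{even} or \emph{odd} according to the parity of its first position. The peaks of an even occurrence of $H_n$ are at odd positions, and vice versa.

Let $s_n$ be the common value of the peaks of the displayed $H_n$ in $\overline{2221}\,H_n\,\overline{1222}$. Then $3.129<s_n<\theta$ and $s_n\to\theta$.

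\begin{lemma}\label{lem:gap}
There are numbers $s_n^-<s_n<s_n^+$ such that, for all $a\in X$ and $j\in\Z$:
\begin{enumerate}
\item if $j$ is not a peak of an occurrence of $H_n$, then $\lambda_j(a)\le s_n^-$;
\item if $j$ is such a peak, then $\lambda_j(a)\ge s_n$;
\item if moreover that occurrence is preceded or followed by a $2$, then $\lambda_j(a)\ge s_n^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $2+\beta+\xi_1<3.06$, we may assume that $a_j=2$, that one adjacent tail begins with $2$, and that the other begins with $122$. Thus
\[
\lambda_j(a)=2+x+g(x'),\qquad g(x'):=\frac{2+x'}{3+x'},
\]
where $x$ and $x'$ are values of tails beginning with $2$. The position $j$ is a peak of $H_n$ exactly when both of these tails begin with $v12$, where $v:=22(1222)^{n-1}$.

By \eqref{eq:dist}, $h:=F_v$ is increasing and concave. We have $h(\alpha)=\beta$ and $s_n=2+h(\xi_0)+g(h(\xi_0))$. A tail beginning with $v12$ has value at least $h(\xi_0)$, which gives (ii). Equality in (ii) determines the whole sequence, so (iii) follows by compactness.

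The word $v$ is a prefix of the largest tail beginning with $2$. Therefore a tail that begins with $2$ but not with $v12$ has value at most $h(\xi_1)$. Since $1/12<g'<1$ on $[0,\beta]$, in case (i) we obtain
\[
\lambda_j(a)-s_n\le\big(h(\alpha)-h(\xi_0)\big)-\tfrac1{12}\big(h(\xi_0)-h(\xi_1)\big).
\]
The right side is a negative constant, because $h$ is concave and $\xi_0-\xi_1>15(\alpha-\xi_0)$.
\end{proof}

\subsection{The two blocks}

Fix $n$, and let $N>n$ be large in terms of $n$. Define
\[
W:=(2221)^{2N},\qquad J:=H_n1,\qquad S:=W11,\qquad P:=SWJ .
\]
These words have even length and end in $1$. Let $\Lambda\subset X$ be the set of bi-infinite concatenations of
\[
P=W\,11\,W\,J\qquad\text{and}\qquad SP=W\,11\,W\,11\,W\,J,
\]
with all blocks starting at even positions. In such a sequence, even occurrences of $H_n$ alternate with the palindromes $1SW$ and $1SSW$. Hence the compact set $\Lambda$ is invariant under even shifts and under the reflection $j\mapsto-j$.

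The only even occurrences of $H_n$ in these sequences are those in the factors $J$. Indeed, such an occurrence needs $2n+1$ isolated digits $1$ at even positions, spaced four apart.

We now choose two thresholds. The one at even positions bounds tails from below, and the one at odd positions bounds them from above.

\subsection{The threshold at even positions}

Consider
\[
z:=\overline{2221}\;11\;W\,J\;\overline{2221},
\]
with the displayed $W$ at positions $0,\dots,8N-1$. Let $t^-$ be the maximum of $\lambda_j(z)$ over even $j$ in this range, attained at $j=k$.

Taking $j=4N$ shows that $t^-\to\theta$ as $N\to\infty$. It follows that $k\to\infty$. Otherwise, a limit of the sequences $z$ would contain $111$ and attain the value $\theta$.

The word $H_N$ has length $8N+5$ and contains neither $11$ nor $1221$. The sequence $z$ has $11$ at positions $-2,-1$ and $1221$ at positions $8N-1,\dots,8N+2$. So $k$ is not a peak of $H_N$, and Lemma~\ref{lem:gap} gives $t^-<s_N$.

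\begin{lemma}\label{lem:even}
For large $N$ there is $t^+\in(t^-,s_N]$ with the following properties.
\begin{enumerate}
\item If $a\in\Lambda$, then $\lambda_j(a)\le t^-$ for all even $j$.
\item If $a\in X$ has an even occurrence of $W11W$ followed by a tail $u\prec J\,\overline{2221}$, then $\lambda_j(a)\ge t^+$ for some even $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An even position outside the factors $W$ carries a digit $1$, the middle digit of $222$, or a digit $2$ of $1221$. Its value is less than $2+\alpha+0.39<3.1<t^-$.

Now take a factor $W$. After a reflection and an even shift, we may assume that it occupies positions $0,\dots,8N-1$ and is preceded by $111$. The left tail starting at $-4$ follows a $1$, so it is $\succeq\overline{2221}$. The right tail starting at $8N$ begins with $J$ or with $1$, so it is $\succeq J\,\overline{2221}$. By monotonicity, $\lambda_j(a)\le\lambda_j(z)\le t^-$ at the even positions of this factor.

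(ii) Place the second $W$ at $0,\dots,8N-1$. Since $J\,\overline{2221}$ is the smallest tail beginning with $J$, the tail $u$ does not begin with $J$. Hence $[0;J\,\overline{2221}]-[0;u]\ge c_n$ for some $c_n>0$ depending only on $n$.

Compare $\lambda_k(a)$ with $\lambda_k(z)$ using \eqref{eq:dist}. The word between position $k$ and the tail $u$ is a suffix of $W$, so the right side contributes a gain of at least $c_n/(4q(W)^2)$. On the left, the sequences agree along $v^T11W^T$, where $v$ is the prefix of $W$ of length $k$. The loss there is at most $q(v)^{-2}q(W)^{-2}$. Since $k\to\infty$, we have $q(v)^{-2}<c_n/8$ for large $N$. We can therefore take
\[
t^+:=\min\Big\{s_N,\ t^-+\frac{c_n}{8q(W)^2}\Big\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:least}
Let $a\in X$ satisfy $\lambda_j(a)<t^+$ for all even $j$, and let $u$ be the tail following an even occurrence of $J$. Then $u\succeq\overline P$. If $u$ begins with $SW1$, then $u\succeq S\overline P$.
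\end{lemma}

\begin{proof}
Suppose that $u$ is smaller than the claimed bound. Split the bound into factors $W$, $11$ and $J$, and consider the factor in which $u$ first differs from it.

This factor is not $W$, because $W$ is a prefix of the smallest tail that can follow a $1$. It is not $J$, because each factor $J$ is preceded by $W11W$ and Lemma~\ref{lem:even}(ii) applies.

So it is a factor $11$. Changing its second digit to $2$ would increase the tail, so its first digit has been changed to $2$. The only factor $11$ not preceded by $JW$ is the second one in $S\overline P$, and its first digit is fixed by hypothesis. Thus $a$ has an even occurrence of $JW2$, and hence of $JW22$. This word ends with an odd occurrence of $221W22=H_N$. Its peaks are at even positions and have values at least $s_N\ge t^+$, a contradiction.
\end{proof}

\subsection{Self-replication}

Suppose that an even occurrence of $H_n$ is preceded and followed by $1$. Its \emph{tails} are the two words read outwards from $1H_n1$. Both start at even positions.

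Consider $y:=\overline P\,S\,\overline P\in\Lambda$. The occurrence of $H_n$ just before the displayed $S$ has left tail $\overline P$ and right tail $S\overline P$. Let $s$ be the larger of the values at its two peaks. Both tails tend to $\overline{2221}$ as $N\to\infty$, so $s\to s_n$. From now on we take $N$ so large that
\[
s_n\le s<\min\{s_n^+,\,t^-\}.
\]

\begin{proposition}\label{prop:rep}
There is $\eta>0$ with the following property. Suppose that $a\in X$ satisfies $\lambda_j(a)<t^+$ for all even $j$, and $\lambda_j(a)\le s+\eta$ for all odd $j$. If $a$ has an even occurrence of $H_n$, then $a\in\Lambda$.
\end{proposition}

\begin{proof}
Take $\eta<s_n^+-s$. By Lemma~\ref{lem:gap}(iii), every even occurrence of $H_n$ in $a$ is preceded and followed by $1$. Fix one. Lemma~\ref{lem:least}, applied to $a$ and to its reflection, shows that both of its tails are $\succeq\overline P$.

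Suppose that its right tail $u$ were larger than every word beginning with $SP$. Then $[0;u]-[0;S\overline P]$ would be bounded below by a positive constant. By monotonicity and comparison with $y$, one of the peaks would have value at least $s+\eta'$, with $\eta'>0$ independent of $a$. We exclude this by taking $\eta<\eta'$.

So $u$ lies between $\overline P$ and some word beginning with $SP$. Both bounds begin with $SW$, and hence $u=SWu'$. There are two cases.
\begin{itemize}
\item If $u'$ begins with $1$, then $u\succeq S\overline P$ by Lemma~\ref{lem:least}. Thus $u$ begins with $SP$.
\item If $u'$ begins with $2$, then $J\overline P\preceq u'\preceq22\,\overline{1222}$. Both bounds begin with $H_n$, so $u'$ does too. This occurrence is even, so it is followed by $1$. Thus $u$ begins with $P$.
\end{itemize}
In either case we have reached another even occurrence of $H_n$, and we can repeat the argument. The reflected sequence satisfies the same hypotheses, so the same conclusion holds to the left. Therefore $a\in\Lambda$.
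\end{proof}

\section{The drop of the local dimension}

We first check that the threshold at odd positions leaves enough sequences in $\Lambda$. Write $o(a)$ for the supremum of $\lambda_j(a)$ over odd $j$.

\begin{lemma}\label{lem:cantor}
For every $\kappa>0$, the values $\limsup_{i\to+\infty}\lambda_{2i+1}(a)$ with $a\in\Lambda$ include a subset of $(s,s+\kappa)$ of positive Hausdorff dimension.
\end{lemma}

\begin{proof}
Each even occurrence of $H_n$ in $y$ has one tail equal to $\overline P$ and the other of the form $P^iS\overline P\preceq S\overline P$. By monotonicity and Lemma~\ref{lem:gap}(i), we get $o(y)=s$.

For $l\ge1$ let $y_l:=\overline P\,SP^lS\,\overline P$. Since $SP^lS\overline P\succ S\overline P$, we have $o(y_l)>s$. For large $l$, every window of $y_l$ of a given length also occurs in $y$ with the same parity. Hence $o(y_l)\to s$. Fix $l$ with $o(y_l)=s+3\rho$ and $4\rho<\kappa$.

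Choose $r$ such that two sequences agreeing within distance $r$ of a position have values there differing by less than $\rho$. Choose $K$ such that $P^K$ has length greater than $2r$. For $\gamma\in\{K,K+1\}^{\N}$, put
\[
y_\gamma:=\overline P\;SP^lS\;P^{\gamma_1}SP^{\gamma_2}S\cdots .
\]
Let $E$ be the finite set of odd positions within distance $r$ of the displayed block $SP^lS$. At an odd position outside $E$, both $y_l$ and $y_\gamma$ agree to distance $r$ with an even shift of $y$. Their values there are less than $s+\rho$. At positions in $E$, they agree to distance $r$ with each other. Thus $o(y_\gamma)\in[s+2\rho,s+4\rho]$, and this supremum is attained in $E$.

Append to $\overline P$, in order, the words $P^{K+i}SP^lSP^{\gamma_1}\cdots SP^{\gamma_i}$ for $i=1,2,\dots$. The result lies in $\Lambda$. By the same comparison of windows, its upper limit along odd positions is $o(y_\gamma)$.

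The numbers $\xi_\gamma:=[0;P^{\gamma_1}SP^{\gamma_2}S\cdots]$ form a Gauss--Cantor set of positive dimension. So for some $j\in E$, those with $o(y_\gamma)=\lambda_j(y_\gamma)$ also form a set of positive dimension. Since $\lambda_j(y_\gamma)$ is a fixed non-constant M\"obius function of $\xi_\gamma$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $n$ with $\theta/s_n<1+\varepsilon$. Then choose $N$ as in Section 2, with $1/(8N)<\varepsilon$. Since $\theta<t_1$, the set $M\cap(-\infty,\theta)$ has dimension less than $1$. As $M$ is closed,
\[
T:=\{\tau:\ \tau s\in(t^-,t^+)\setminus M\}
\]
is non-empty and open. The inequalities $s_n\le s<t^-<t^+<\theta$ give $T\subset(1,1+\varepsilon)$.

Fix $\tau\in T$, and choose an open interval $I$ containing $\tau s$ such that
\[
I\subset(t^-,t^+)\setminus M\qquad\text{and}\qquad\tau^{-1}I\subset(s_n^-,s+\eta).
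\]
On $\Lambda$, the values at even positions are at most $t^-<\tau s$ by Lemma~\ref{lem:even}(i). Hence Lemma~\ref{lem:cantor} gives $\dimH(L_\tau\cap I)>0$.

Suppose now that $m_\tau(a)\in I$. Then $a\in X$. If $m_\tau(a)$ were the supremum over even positions, it would equal $m(a)\in M$, which is impossible. So $m_\tau(a)=\tau\,o(a)$ and $o(a)\in(s_n^-,s+\eta)$. By Lemma~\ref{lem:gap}(i), $a$ has an even occurrence of $H_n$. Proposition~\ref{prop:rep} then gives $a\in\Lambda$. Since $\Lambda$ is compact and invariant under even shifts,
\[
M_\tau\cap I\subset\tau\,\lambda_1(\Lambda).
\]
Both blocks of $\Lambda$ have length greater than $16N$. Specifying the block containing position $1$, its location, and $i$ blocks on each side covers $\lambda_1(\Lambda)$ by $O(4^i)$ intervals of length $O(2^{-16Ni})$. Therefore $\dimH(M_\tau\cap I)\le1/(8N)$.

Finally, let $k_\tau(x)\in I$, and consider the bi-infinite limits of even shifts of the continued fraction of $x$. All of them have $m_\tau\le k_\tau(x)$, and one has equality. That one lies in $\Lambda$, so the expansion of $x$ has infinitely many even occurrences of $H_n$. By Proposition~\ref{prop:rep}, every limit containing such an occurrence lies in $\Lambda$. By compactness, every sufficiently late even occurrence in the expansion is therefore followed by $1P$ or $1SP$. So the expansion is eventually a concatenation of $P$ and $SP$. The one-sided version of the covering above gives $\dimH k_\tau^{-1}(I)\le1/(16N)$.
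\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply the theorem with any $\varepsilon<\min\{D(3.1),10^{-3}\}$. The interval $I$ meets $L_\tau'$, and the local dimension there is less than $\varepsilon$. The compact set $L\cap[3,3.1]$ contains a point of local dimension at least $d(3.1)>\varepsilon$. By \eqref{eq:tauL}, $L_\tau$ has such a point below $3.11$. This proves (i).

Since $k_\tau\le\tau k_1$, we have $D_\tau(3.11)\ge D(3.1)>\dimH k_\tau^{-1}(I)$. This proves (ii) and (iii).
\end{proof}

\begin{remark}
As $N\to\infty$, the parameters above tend to $\theta/s_n$, which is about $1.00004$ already for $n=1$. The construction cannot give $\tau=1$. Lemma~\ref{lem:even}(ii) needs $W$ to be much longer than $J$, and this forces $t^->s$.
\end{remark}

\section{Markov values accumulating at an isolated Lagrange value}

Let $w:=12111233311133232$, which has length $17$. Let $w^*$ be the same word with its ninth digit marked, and put $j_0:=m(\overline w)$. We use the following facts from \cite[Section 4]{EJM}.
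\begin{enumerate}[label=(\alph*)]
\item The point $j_0$ is isolated in $M$, and $L$ has a maximal gap $(j_0,j_1)$ with $j_1-j_0<10^{-21}$.
\item If $m(b)<j_1$ and $\lambda_0(b)\ge j_0$, then, up to reflection, $b$ contains $1133232\,w^*\,12111233$.
\item If $m(b)=\lambda_0(b)=j_0$, then $b$ is $\overline w$ up to a shift and a reflection.
\item For $\gamma\in\{1,2\}^\N$, the sequence $b_\gamma:=\overline w\,w^*\,w\,12111112\,\gamma$ satisfies $m(b_\gamma)=\lambda_0(b_\gamma)\in(j_0,j_1)$.
\end{enumerate}
Here (b) is their local uniqueness statement, (c) follows from their self-replication lemma, and (d) is a special case of their description of $M\cap(j_0,j_1)$.

\begin{proof}[Proof of Theorem~\ref{thm:ML}]
The sequence $b_\gamma$ does not contain $3332$, so it does not contain $w^T$. By (b), the inequality $\lambda_j(b_\gamma)\ge j_0$ is therefore possible only for $j=-17i$ with $i\ge0$. At these positions the left tail is that of $\overline w$, and the right tail first differs from that of $\overline w$ at a fixed place. By \eqref{eq:dist} and (d), the difference $\lambda_{-17i}(b_\gamma)-j_0$ has sign $(-1)^i$ and tends to $0$. Hence $o(b_\gamma)=j_0$ and
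\[
m_\tau(b_\gamma)=\max\{\lambda_0(b_\gamma),\,\tau j_0\}.
\]
The numbers $\lambda_0(b_\gamma)$ form a Cantor set. Let $c$ be any of its uncountably many points that are accumulated from the right, and put $\tau:=c/j_0$. Then $c$ is a limit from the right of points of $M_\tau$, and $c\in L_\tau$ by \eqref{eq:tauL}.

By (a), we can choose $\varepsilon>0$ with $L\cap(j_0-\varepsilon,j_1)=\{j_0\}$. Suppose that $\ell_\tau(a)\in(c-\varepsilon,j_1)$. Since $\ell_\tau(a)/\tau\le\ell(a)\le\ell_\tau(a)$, we get $\ell(a)=j_0$. By (c), $\overline w$ or its reflection is a limit of forward shifts of $a$. Its period is odd, so the upper limit $j_0$ is reached along positions of both parities. Thus $\ell_\tau(a)=\tau j_0=c$, and $c$ is isolated in $L_\tau$.
\end{proof}

\section{Rational points of the classical spectrum}

We combine the identity $[0;2,u]+[0;1,1,u]=1$, familiar from Markov's theory, with the next lemma. When the $c_i$ are constant, the lemma follows from Galois' description of the conjugate of a purely periodic continued fraction.

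\begin{lemma}\label{lem:identity}
Let $b$ be a finite word with $[0;b]=p/q$ and $[0;b^T]=p'/q$. For any positive integers $c_1,c_2,\dots$,
\[
[0;b^T,c_1,b^T,c_2,\dots]-[0;b,c_1,b,c_2,\dots]=\frac{p'-p}{q}.
\]
\end{lemma}

\begin{proof}
If $b$ has length $k$, then for real $x,x'\ge1$,
\[
[0;b,x]=\frac pq+\frac{(-1)^k}{q(qx+p')},\qquad[0;b^T,x']=\frac{p'}q+\frac{(-1)^k}{q(qx'+p)}.
\]
The last terms are equal when $x'-x=(p'-p)/q$. By induction, the identity holds for the expansions truncated after any number of blocks. Now pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $e$ be a large odd integer. For $i\ge1$ and $k_1,\dots,k_i\in\{2e,2e+1\}$, put
\[
b':=1^{e+1}\,22\,1^{k_1}\,22\cdots1^{k_i}\,22\,1^e,\qquad b:=11b',\qquad a:=\overline{1b}\;2^*2\,b'\;\overline{1b}.
\]
By the two identities, $\lambda_0(a)=3+[0;b^T]-[0;b]$. This is a rational number of denominator at most $q(b)$.

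The sequence $a$ consists of runs of $1$ separated by pairs $22$. The two runs next to the central pair have lengths $e$ and $e+1$, and all other runs have length at least $2e$. Put $r:=(3-\sqrt5)/2$. By \eqref{eq:dist}, there is an absolute constant $C>0$ such that
\[
[0;1^k,2,2,1^e,\dots]-[0;\overline1]=-C(-r)^k+o(r^e)
\]
as $e\to\infty$, uniformly in $k\ge e$ and in the remaining digits. Hence the first $2$ in $1^k\,22\,1^l$ has value
\[
3+C\big((-r)^{l+2}-(-r)^k\big)+o(r^e).
\]
For the second $2$, exchange $k$ and $l$. At position $0$ the value is $3+C(1+r^3)r^e+o(r^e)$. At every other position it is at most $3+Cr^e+o(r^e)$.

Fix $e$ so large that the first of these values exceeds the second by a fixed margin and is less than $3+\varepsilon$. Concatenate longer and longer central blocks of $a$, cut in the middle of long runs. The same estimates apply, so the resulting Lagrange value is $\lambda_0(a)$. Thus $\lambda_0(a)\in L\cap(3,3+\varepsilon)$.

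To count these values, let $k_1,\dots,k_h$ be free and follow them by $Ah$ entries equal to $2e$. The $2^h$ numbers $[0;b]$ are separated by at least $2^{-Bh}$, where $B$ depends only on $e$. The numbers $[0;b^T]$ differ from one another by at most $2^{-Ah}$. For a fixed integer $A>B$, we obtain $2^h$ distinct rationals with denominators $2^{O(h)}$. This proves the first assertion.

For the second, take $c_1=2$ and arbitrary $c_2,c_3,\dots\in\{1,2\}$, and consider
\[
a:=\cdots21\,c_2\,21\,c_1\,21\;2^*\;111\,c_1\,21\,c_2\,21\cdots .
\]
Lemma~\ref{lem:identity} with $b=21$ gives $\lambda_0(a)=3+\frac23-\frac13=\frac{10}3$. Every other digit $2$ is adjacent to a $2$ or is preceded by $211$. Its value is therefore at most $2+\frac35+(\sqrt3-1)<\frac{10}3$. The digits $1$ have values below $3$. Hence $m(a)=10/3$.
\end{proof}

\end{document}
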